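\documentclass[preprint,prd,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Ghh}{\Gamma(h\to\chi\chi)}

\begin{document}

\title{\boldmath Sharp Bounds on Higgs Boson Decays from Light-Heavy\\
Neutrino Mixing in Seesaw Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how large the Higgs width into neutral leptons can be in any type-I seesaw model.
At tree level this width never exceeds
$\sqrt2\,m_h^3\,(3G_F-G_{\mu e}-G_{\tau e}-G_{\tau\mu})/(54\pi)$, where $G_F=1/(\sqrt2v^2)$ and
the $G_{\alpha\beta}$ are the Fermi constants extracted from leptonic $\mu$ and $\tau$ decays.
The inequality holds to all orders in the mixing, for any number of singlet neutrinos with any
masses, and its coefficient cannot be lowered.
Present data then limit the width to 15\% of the total Higgs width in the standard model
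at 95\% confidence level, with no input from direct searches.
We derive a second optimal inequality in terms of the invisible $Z$ width, and we find the exact
maximum of the rate for a given nonunitarity matrix, along with models that reach it.
We also show that interference with the standard-model amplitudes of the four-body Higgs decays
is below 2\% of this maximum at leading order, and we obtain the corresponding maximum in
type-III seesaw.
\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillations show that neutrinos are massive, which calls for an extension of the
standard model (SM).
The seesaw mechanism supplies the masses by adding fermions that are gauge singlets in
type~I~\cite{seesaw1} or weak triplets in type~III~\cite{seesaw3}.
With several such fermions, their contributions to the light masses can cancel, for instance
because of an approximate lepton-number symmetry~\cite{Kersten,Moffat}.
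Heavy neutrinos $N$ near the weak scale can then mix appreciably with the light ones, $\nu$,
and $h\to\nu N$ can become an important decay of the Higgs boson~\cite{Pilaftsis,deGouvea}.

Chen, He, Tandean, and Tsai~\cite{Chen} evaluated this decay for several mixing textures with
three degenerate heavy neutrinos.
They found increases of the Higgs width of up to 28\% in type~I and about 5\% in type~III,
and they left open the interference with the SM amplitudes.
After the Higgs discovery, Garcia Cely {\it et al.}~\cite{Cely} studied one pseudo-Dirac pair
and noted that electroweak data allowed a branching ratio of 34\% at a mass of 72~GeV.
Limits from Higgs data were obtained in Refs.~\cite{Dev,Antusch,Das}, and the mixing is now
constrained by global fits that treat the new states as too heavy to be
produced~\cite{Blennow}.

These estimates of the Higgs width are of leading order in the mixing and refer to particular
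spectra, and the collider limits also depend on how $N$ decays.
They do not settle what can happen when there are many singlets with unrelated masses, some
of them light and strongly mixed.

In this paper we answer that question for the whole class of type-I models.
Our main result, Eq.~(\ref{main}), bounds the Higgs width into neutral leptons by the
deficits of the three leptonic decay rates of the $\mu$ and $\tau$, with the best possible
coefficient.
No model parameter appears in it.
The comparison of different Fermi constants as a test of new physics is due to
Marciano~\cite{Marciano} and was updated in Ref.~\cite{Crivellin}.
Our second inequality, Eq.~(\ref{Zbound}), strengthens Jarlskog's theorem that singlets can
only reduce the $Z$ width into neutrinos~\cite{Jarlskog}.
To our knowledge, neither inequality has been given before.
We also replace the examples of Ref.~\cite{Chen} by the true maxima and bound the interference
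omitted there.

\section{Largest mixing effects in type-I seesaw}

We add to the SM an arbitrary number $n$ of singlets $N_R$ with renormalizable couplings.
In the basis $\bigl(\nu_L,(N_R)^c\bigr)$ the mass matrix and its diagonal form are
\begin{equation}\label{mass}
{\cal M}=\begin{pmatrix}0&m_D^{\rm T}\\ m_D&M_N\end{pmatrix},\qquad
U^{\rm T}{\cal M}\,U=m={\rm diag}(m_1,\ldots,m_{3+n}),
\end{equation}
where $U$ is unitary, $m_i\ge0$, and $m_D$ is proportional to the Higgs vacuum expectation
value~$v$.
We assume no hierarchy between $m_D$ and $M_N$, and we call all the Majorana mass
eigenstates~$\chi_i$.

Let $B$ be the $3\times(3+n)$ matrix formed by the first three rows of $U$, so that
$\nu_{\alpha L}=\sum_iB_{\alpha i}\chi_{iL}$, and let $b_i$ be its columns.
With $C=B^\dagger B$, unitarity gives
\begin{equation}\label{unit}
\sum_ib_ib_i^\dagger=1,\qquad C_{ij}=b_i^\dagger b_j,\qquad
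\sum_j|C_{ij}|^2=C_{ii},\qquad \sum_{i,j}|C_{ij}|^2=3 .
\end{equation}
The zero block of $\cal M$ is equivalent to $BmB^{\rm T}=0$.
If $P$ projects onto $\nu_L$, the part of $\cal M$ proportional to $v$ is ${\cal M}P+P{\cal M}$.
The interactions therefore take the known exact form~\cite{Pilaftsis}
\begin{align}\label{L}
{\cal L}={}&\frac{g}{\sqrt2}\bigl(\bar l\gamma^\mu P_LB\chi\,W^-_\mu+{\rm H.c.}\bigr)
+\frac{g}{2c_{\rm w}}\,\bar\chi\gamma^\mu P_LC\chi\,Z_\mu
-\frac{h}{2v}\,\bar\chi\bigl(YP_L+Y^*P_R\bigr)\chi,\nonumber\\
Y_{ij}={}&(mC+C^{\rm T}m)_{ij}=(m_i+m_j)\,{\rm Re}\,C_{ij}+i(m_i-m_j)\,{\rm Im}\,C_{ij}.
\end{align}
All rates below are computed at tree level.
For numerical values we take $m_h=125.2$~GeV, $v=246.2$~GeV, and the SM total width
$\Gamma_h^{\rm SM}=4.1$~MeV~\cite{YR4}.

\subsection{\boldmath Higgs decays into neutral leptons}

Define $r_i=m_i/m_h$, $S_{ij}=(r_i+r_j)^2$, and $D_{ij}=(r_i-r_j)^2$.
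The spin sums in Appendix~\ref{app:rates} give the width into all pairs, including
$\nu\nu$, $\nu N$, and $NN$, as
\begin{equation}\label{width}
\Ghh=\frac{\Gamma_0}{2}\sum_{i,j}\Bigl[({\rm Re}\,C_{ij})^2H(S_{ij},D_{ij})
+({\rm Im}\,C_{ij})^2H(D_{ij},S_{ij})\Bigr],
\end{equation}
where
\begin{equation}
\Gamma_0=\frac{m_h^3}{8\pi v^2}=1.288~{\rm GeV},\qquad
H(x,y)=x(1-x)^{3/2}(1-y)^{1/2},
\end{equation}
and $H=0$ if either argument exceeds 1.
When $m_i=0$, both kernels reduce to the familiar function
\begin{equation}
\phi(r_j)=r_j^2(1-r_j^2)^2\,\theta(1-r_j).
\end{equation}
It rises to $4/27$ at $m_j=m_h/\sqrt3\simeq72$~GeV and falls thereafter.

For two massive states the kernels can exceed $4/27$, so this observation does not by itself
bound Eq.~(\ref{width}).
Let $h_{ij}$ be the larger of the two kernels, and put $c=\sqrt{4/27}$.
We will use three estimates:
\begin{equation}\label{three}
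h_{ij}\le2(r_i^2+r_j^2),\qquad h_{ij}\le\frac3{16},\qquad h_{ij}\le(c+2r_i)^2 .
\end{equation}
The first follows from $h_{ij}\le S_{ij}$.
The second holds because the maximum of $x(1-x)^{3/2}$ is $(2/5)(3/5)^{3/2}<3/16$.
For the third, an open channel has $D_{ij}\le S_{ij}<1$ and hence
$h_{ij}\le S_{ij}(1-D_{ij})^2$.
One then uses $\sqrt{S_{ij}}\le\sqrt{D_{ij}}+2r_i$ and $\sqrt{D_{ij}}\,(1-D_{ij})\le c$.

Now divide the states into the set $\cal A$ with $16r_i^2<c^2$ and its complement $\cal B$,
and define
\begin{equation}
E=\sum_{j\in\cal B}b_jb_j^\dagger,\qquad
p_i=\sum_{j\in\cal B}|C_{ij}|^2=b_i^\dagger Eb_i,\qquad
Q=\sum_{i\in\cal A}C_{ii}\,r_i^2 .
\end{equation}
Equation~(\ref{unit}) implies $p_i\le C_{ii}$, $\sum_{i\in\cal A}p_i=\Tr(E-E^2)$, and
$\sum_{i\in\cal B}p_i=\Tr E^2$.
We apply the three estimates, in order, to pairs within $\cal A$, pairs within $\cal B$,
and mixed pairs.
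This yields
\begin{align}\label{step}
\frac{\Ghh}{\Gamma_0}
&\le2\sum_{i\in\cal A}r_i^2(C_{ii}-p_i)+\frac3{32}\Tr E^2+\sum_{i\in\cal A}p_i(c+2r_i)^2
\nonumber\\
&\le c^2\,\Tr E-\frac1{20}\Tr E^2+4c\sum_{i\in\cal A}p_ir_i+4Q,
\end{align}
since $c^2-3/32=47/864>1/20$.

The term linear in $r_i$ has to be removed, because the effect of a light state on $\mu$ and
$\tau$ decays is only quadratic in its mass.
The negative term of second order in $E$ makes this possible.
Two applications of the Cauchy-Schwarz inequality give
\begin{equation}
\sum_{i\in\cal A}p_ir_i\le\sum_{i\in\cal A}r_i\sqrt{C_{ii}}\,\sqrt{b_i^\dagger E^2b_i}
\le\sqrt{Q\,\Tr E^2}.
\end{equation}
Moreover, $4c\sqrt{Q\,\Tr E^2}\le\frac1{20}\Tr E^2+80c^2Q$, with $80c^2<12$.
The right-hand side of Eq.~(\ref{step}) is thus at most $c^2\,\Tr E+16Q$.
By the definition of $\cal A$ and $\cal B$, this means
\begin{equation}\label{master}
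\Ghh\le\frac4{27}\,\Gamma_0\sum_iC_{ii}\,\min\biggl(1,\frac{108\,m_i^2}{m_h^2}\biggr)
\end{equation}
for every mass matrix of the form~(\ref{mass}).

\subsection{\boldmath Bound from leptonic $\mu$ and $\tau$ decays}

The sum in Eq.~(\ref{master}) can be bounded by measured quantities.
For $\alpha\beta=\mu e,\tau e,\tau\mu$, we define $G_{\alpha\beta}>0$ by
\begin{equation}\label{Gdef}
\frac{G_{\alpha\beta}^2}{G_F^2}=
\frac{\Gamma(l_\alpha\to l_\beta\chi\chi)}{\Gamma_{\rm SM}(l_\alpha\to l_\beta\nu\bar\nu)},
\qquad G_F=\frac1{\sqrt2\,v^2}.
\end{equation}
The numerator includes all open channels.
Both rates are evaluated with the same $v$, in the four-fermion limit of $W$ exchange.
Such decays with massive neutrinos have been computed before~\cite{Shrock,Abada}.
What we need is an inequality that holds for all masses and includes the Majorana
interference terms.

After a Fierz transformation the interaction is
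\begin{equation}
-2\sqrt2\,G_F\,\bigl(\bar l_\beta\gamma_\mu P_Ll_\alpha\bigr)
\sum_{i,j}X_{ij}\,\bar\chi_i\gamma^\mu P_L\chi_j,\qquad X_{ij}=B_{\alpha i}^*B_{\beta j}.
\end{equation}
Let $q$ be the momentum of the neutral pair.
Put $y=q^2/m_\alpha^2$, $\omega=m_\beta^2/m_\alpha^2$, and
$\lambda=(1-\omega)^2-2y(1+\omega)+y^2$.
As shown in Appendix~\ref{app:rates}, the spectrum is
\begin{equation}\label{spectrum}
\frac{d\Gamma}{dy}\propto\sum_{i,j}\Bigl\{|X^+_{ij}|^2\bigl[w_TT(S,D)+w_LL(S,D)\bigr]
+|X^-_{ij}|^2\bigl[w_TT(D,S)+w_LL(D,S)\bigr]\Bigr\},
\end{equation}
normalized so that the SM spectrum is $w_T$.
Here $X_{ij}^\pm=(X_{ij}\pm X_{ji})/2$, $S=(m_i+m_j)^2/q^2$, $D=(m_i-m_j)^2/q^2$, and
\begin{align}
w_T&=\sqrt\lambda\,\bigl[(1-\omega)^2+y(1+\omega)-2y^2\bigr],&
w_L&=\sqrt\lambda\,\bigl[(1-\omega)^2-y(1+\omega)\bigr],\label{w}\\
T(x,x')&=(1-x)^{3/2}(1-x')^{1/2}\bigl(1+\tfrac12x'\bigr),&
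L(x,x')&=\tfrac32\,x\,(1-x)^{1/2}(1-x')^{3/2}.\label{TL}
\end{align}
The functions $T$ and $L$ vanish below threshold.

In the physical range, $0\le y\le(1-\sqrt\omega)^2$, we have
$w_T-w_L=2y(1+\omega-y)\sqrt\lambda\ge0$.
In addition,
\begin{equation}
T+L=\sqrt{(1-x)(1-x')}\,\bigl(1+\tfrac12x+\tfrac12x'-2xx'\bigr)\le1,
\end{equation}
because the last factor is at most $(1+x/2)(1+x'/2)$ and
\begin{equation}\label{elem}
(1-x)\bigl(1+\tfrac12x\bigr)^2=1-\tfrac34x^2-\tfrac14x^3\le1 .
\end{equation}
Each square bracket in Eq.~(\ref{spectrum}) is therefore at most $w_T$ above threshold and
zero below it.

The SM spectrum is decreasing, since $dw_T/dy=-6y(\lambda+2\omega)/\sqrt\lambda$.
The fraction of it lying below $q^2=(m_i+m_j)^2$ is thus at least
$\min\bigl[1,(m_i+m_j)^2/(m_\alpha-m_\beta)^2\bigr]$.
With
\begin{equation}
k_i=\min\bigl(1,m_i^2/m_\tau^2\bigr),\qquad \delta_\alpha=\sum_i|B_{\alpha i}|^2k_i,
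\end{equation}
the fraction above threshold is at most $\max(0,1-k_i-k_j)\le(1-k_i)(1-k_j)$.
This bound is symmetric in $i$ and $j$, and
$|X_{ij}^+|^2+|X_{ij}^-|^2=(|X_{ij}|^2+|X_{ji}|^2)/2$.
It follows that
\begin{equation}
\frac{G_{\alpha\beta}^2}{G_F^2}\le\sum_{i,j}|B_{\alpha i}|^2|B_{\beta j}|^2(1-k_i)(1-k_j)
=(1-\delta_\alpha)(1-\delta_\beta).
\end{equation}
Hence $G_{\alpha\beta}/G_F\le1-(\delta_\alpha+\delta_\beta)/2$, and adding the three decays
gives
\begin{equation}\label{DG}
\sum_iC_{ii}k_i=\sum_\alpha\delta_\alpha\le
\Delta_G\equiv3-\frac{G_{\mu e}+G_{\tau e}+G_{\tau\mu}}{G_F}.
\end{equation}

Since $m_\tau<m_h/\sqrt{108}\simeq12$~GeV, the minimum in Eq.~(\ref{master}) is at most $k_i$.
We arrive at our main result,
\begin{equation}\label{main}
\boxed{\;\Ghh\le\frac4{27}\,\Gamma_0\,\Delta_G=
\frac{\sqrt2\,m_h^3}{54\pi}\,\bigl(3G_F-G_{\mu e}-G_{\tau e}-G_{\tau\mu}\bigr)\;}
\end{equation}
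for any $n$, any spectrum, and any size of the mixing.
Numerically, $\Ghh/\Gamma_h^{\rm SM}\le46.5\,\Delta_G$.

\subsection{Models with the largest rate}\label{sec:max}

We next show that the coefficient in Eq.~(\ref{main}) is optimal.
Consider the usual situation with three light neutrinos, whose masses are negligible in the
decay rates, and define the nonunitarity matrix
$\epsilon=\sum_{j>3}b_jb_j^\dagger$.
We allow its eigenvalues to be as large as $1/26$, well above the experimental limits.

For $j>3$, put
\begin{equation}
u_j=\sum_{i\le3}|C_{ij}|^2=b_j^\dagger(1-\epsilon)b_j .
\end{equation}
Then $\sum_{j>3}u_j=\Tr(\epsilon-\epsilon^2)$ and
$\sum_{k>3}|C_{kj}|^2=b_j^\dagger\epsilon\,b_j\le u_j/25$.
Every open $NN$ channel contains a state with $r_j<1/2$.
Equations~(\ref{width}) and~(\ref{three}) therefore give
\begin{equation}
\frac{\Ghh}{\Gamma_0}\le\sum_{j>3}u_j\Bigl[\phi(r_j)+\frac3{400}\,
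\theta\bigl(\tfrac12-r_j\bigr)\Bigr],
\end{equation}
with equality if no state with $r_j<1/2$ mixes.
For $r_j<1/2$ the bracket is at most $9/64+3/400=0.148125<4/27$.
Thus at fixed $\epsilon$,
\begin{equation}\label{max}
\Ghh\le\frac4{27}\,\Gamma_0\,\Tr(\epsilon-\epsilon^2),
\end{equation}
and equality holds if and only if every heavy neutrino with $b_j\neq0$ has mass $m_h/\sqrt3$.
If the heavy masses are restricted to be at least some $M_0\ge m_h/\sqrt3$, the same statement
holds with $4/27$ replaced by $\phi(M_0/m_h)$, and the maximum occurs at the mass $M_0$.

Such degenerate spectra are compatible with the oscillation data.
Let $\hat m_\nu$ be the diagonal matrix of light masses, $V$ a unitary mixing matrix, and $M$
the common heavy mass.
Following the idea of the exact parametrization in Ref.~\cite{Donini}, choose a $3\times n$
matrix $A$ and set
\begin{equation}\label{constr}
AA^{\rm T}=-\frac{V\hat m_\nu V^{\rm T}}{M},\qquad \xi=AA^\dagger,\qquad
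B=(1+\xi)^{-1/2}\,\bigl(V,\;A\bigr).
\end{equation}
Then $BB^\dagger=1$ and $BmB^{\rm T}=0$ hold exactly.
Completing $B$ to a unitary $U$ gives a matrix ${\cal M}=U^*mU^\dagger$ of the
form~(\ref{mass}), with $\epsilon=\xi(1+\xi)^{-1}$.

For $n=3$ one can take $A=iV(\hat m_\nu/M)^{1/2}R$ with $R$ complex
orthogonal~\cite{CasasIbarra}, and $\Tr\xi$ then takes every value above $\Tr\hat m_\nu/M$.
For $n=6$ the entire matrix $\xi$ can be prescribed, provided its eigenvalues exceed
$\max(\hat m_\nu)/M\sim10^{-12}$.
To see this, write the Takagi decomposition
\begin{equation}
-\xi^{-1/2}\,V\hat m_\nu V^{\rm T}\bigl(\xi^{-1/2}\bigr)^{\rm T}/M=K\sigma K^{\rm T},
\end{equation}
where $K$ is unitary and $\sigma$ is diagonal with entries in $[0,1]$.
A solution of Eq.~(\ref{constr}) is then
\begin{equation}
A=\xi^{1/2}K\,\Bigl(\sqrt{(1+\sigma)/2},\;\;i\sqrt{(1-\sigma)/2}\Bigr).
\end{equation}

With $M=m_h/\sqrt3$, all these models saturate Eq.~(\ref{max}).
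They have $G_{\alpha\beta}^2/G_F^2=(1-\epsilon_{\alpha\alpha})(1-\epsilon_{\beta\beta})$, so
$\Delta_G=\Tr\epsilon+O(\epsilon^2)$.
The ratio of the two sides of Eq.~(\ref{main}) is therefore $1-O(\epsilon)$, and no smaller
coefficient is possible, even for $n=3$.

We can now compare with Ref.~\cite{Chen}.
Its largest effect, 28\%, occurs for $m_h=124$~GeV, $M=80$~GeV, and
$\Tr\epsilon=6.4\times10^{-3}$.
The limits on $\epsilon$ adopted there also admit
$\epsilon={\rm diag}(3.0,3.2,6.2)\times10^{-3}$, which maximizes $\Tr(\epsilon-\epsilon^2)$
and is realized above with $n=6$.
The heavy-neutrino contribution to neutrinoless double-beta decay is negligible, since it is
proportional to $AA^{\rm T}$.
With those limits and heavy masses of at least 80~GeV, the true maximum at that Higgs mass is
thus larger by a factor of 1.93, namely 54\%.

\subsection{\boldmath Bound from $Z$ decays}

There is an independent inequality involving only the $Z$ and Higgs bosons.
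Let $N_\nu$ be the $Z$ width into all pairs $\chi_i\chi_j$, in units of the SM width into one
neutrino flavor, and put $\kappa=m_Z^2/m_h^2=0.53$.
Only the transverse spectral function contributes, now with $X=C$.
Using the last relation in Eq.~(\ref{unit}), we have
\begin{equation}\label{Nnu}
3-N_\nu=\sum_{i,j}\Bigl\{({\rm Re}\,C_{ij})^2
\bigl[1-T(S_{ij}/\kappa,D_{ij}/\kappa)\bigr]
+({\rm Im}\,C_{ij})^2\bigl[1-T(D_{ij}/\kappa,S_{ij}/\kappa)\bigr]\Bigr\}.
\end{equation}

We compare this with Eq.~(\ref{width}) term by term.
Write $(x)_+=\max(x,0)$.
Equation~(\ref{elem}) gives $T(z,z')\le(1-z)_+^{3/2}$, while
$H(\kappa z,\kappa z')\le\kappa z(1-\kappa z)_+$.
Furthermore, for $\kappa\ge3/8$,
\begin{equation}
\tfrac32\,z\,(1-\kappa z)_+\le1-(1-z)_+^{3/2}.
\end{equation}
Indeed, for $z\le1$ the right-hand side is at least $1-(1-z)(1-z/2)=\frac32z(1-z/3)$, and for
$z>1$ the left-hand side is at most $3/(8\kappa)\le1$.
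Consequently $\frac12H(\kappa z,\kappa z')\le\frac\kappa3[1-T(z,z')]$, and
\begin{equation}\label{Zbound}
\Ghh\le\frac{m_h\,m_Z^2}{24\pi v^2}\,(3-N_\nu),
\end{equation}
again for every mass matrix of the form~(\ref{mass}).

This coefficient is also optimal.
For the models of Sec.~\ref{sec:max} with small $\epsilon$ and $M\ll m_Z$, the leading terms
are $\Ghh=\Gamma_0\,\Tr\epsilon\,M^2/m_h^2$ and $3-N_\nu=3\,\Tr\epsilon\,M^2/m_Z^2$, which give
equality.
The result $N_\nu\le3$ of Ref.~\cite{Jarlskog} is recovered by replacing the left-hand side of
Eq.~(\ref{Zbound}) with zero.

\subsection{Numerical limits}

To evaluate $\Delta_G$ we need a determination of $G_F$ that does not involve neutrinos.
At tree level, singlets affect the predictions for $m_W$ and the effective weak mixing angle
only through $\eta\equiv G_F/G_{\mu e}-1$, whatever their masses.
Table~1 of Ref.~\cite{Blennow} gives
\begin{equation}
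m_W=80.356(6)\,(1+0.20\,\eta)~{\rm GeV},\qquad s_{\rm eff}^2=0.23154(4)\,(1-1.40\,\eta).
\end{equation}
The averages $m_W=80.3625(77)$~GeV~\cite{Gfitter} and
$s^2_{\rm eff}=0.23153(16)$~\cite{LEP} yield $\eta=(0.40\pm0.61)\times10^{-3}$ and
$(0.03\pm0.51)\times10^{-3}$, respectively.
Their weighted mean is $\eta=(0.18\pm0.42)\times10^{-3}$, where the error treats the two SM
uncertainties as fully correlated.

The lepton-universality ratios of Ref.~\cite{HFLAV} are
\begin{equation}
\frac{G_{\tau e}}{G_{\mu e}}=1.0016(14),\qquad
\frac{G_{\tau\mu}}{G_{\mu e}}=1.0018(14),\qquad
\frac{G_{\tau\mu}}{G_{\tau e}}=1.0002(11).
\end{equation}
The error of the third fixes the correlation of the first two, whose sum is then $2.0034(26)$.
We obtain
\begin{equation}
\Delta_G\simeq3\eta-0.0034(26)=(-2.9\pm2.9)\times10^{-3}.
\end{equation}
By Eq.~(\ref{DG}), the true value is nonnegative.
For a Gaussian measurement one standard deviation below such a boundary, the Feldman-Cousins
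upper limit at 95\% confidence level (CL) is 1.10 standard deviations~\cite{FC}.
Thus $\Delta_G<3.2\times10^{-3}$, and
\begin{equation}\label{limit}
\Ghh<0.15\,\Gamma_h^{\rm SM},\qquad {\cal B}(h\to\chi\chi)<13\%\qquad(95\%~{\rm CL}).
\end{equation}
The limit benefits from the negative central value.
A flat prior on $\Delta_G\ge0$ would change 0.15 to 0.19, and a central value of zero would
change it to 0.26.
In all three cases, the 28\% of Ref.~\cite{Chen} is out of reach for any texture or spectrum.

Equation~(\ref{limit}) relies on two assumptions beyond Eq.~(\ref{main}).
First, radiative corrections are taken to be those of the SM.
Heavy-neutrino loops are neglected as in Ref.~\cite{Blennow}, following the study in
Ref.~\cite{loops}.
Second, the measured leptonic rates are identified with the inclusive ones in Eq.~(\ref{Gdef}).
Any events lost because a $\chi_i$ decays visibly would raise the measured $\Delta_G$ and so
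leave the bound valid.
For a specified model, direct searches and global fits can give stronger limits than
Eq.~(\ref{limit}), which applies to all models at once.

Equation~(\ref{Zbound}) reads $\Ghh/\Gamma_h^{\rm SM}\le56\,(3-N_\nu)$.
With $N_\nu=2.9963\pm0.0074$~\cite{Janot} it is not yet competitive, but it would become so if
the error were reduced to about $10^{-3}$.

\subsection{Interference in four-body decays}

The chains $h\to\nu N$, $N\to lW,\nu Z$ lead to the same four fermions as $h\to WW^*,ZZ^*$ in
the SM.
As the two rates can be comparable, one might expect their interference to be comparable too.
We evaluate it for three massless light neutrinos, to first order in $\epsilon$, and to
leading order in the gauge-boson widths, so that one gauge boson is on shell.

For $h\to l_\alpha^-(p_1)\,\nu_i(p_2)\,W^+(k)$, let $s=(p_1+p_2)^2$, $q=p_1+k$, and $t=q^2$.
Equation~(\ref{L}) gives the amplitude
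\begin{align}\label{amp}
\frac{g}{\sqrt2\,v}\Biggl\{&\Biggl[\frac{2m_W^2B_{\alpha i}}{s-m_W^2}
+\sum_{j>3}\frac{m_j^2\,B_{\alpha j}C_{ji}}{t-m_j^2+im_j\Gamma_j}\Biggr]
\bar u_l\gamma^\mu P_Lv_\nu\nonumber\\
&+\sum_{j>3}\frac{m_j\,B_{\alpha j}C_{ji}^*}{t-m_j^2+im_j\Gamma_j}\,
q_\rho\,\bar u_l\gamma^\mu\gamma^\rho P_Rv_\nu\Biggr\}\,\varepsilon_\mu^* .
\end{align}
The second line has the opposite neutrino helicity and does not interfere with the first.
In the first line, $N$ exchange has exactly the spinor structure of the SM term.
After summing over $i$, the interference is therefore a reweighted SM distribution,
\begin{equation}\label{dint}
d\Gamma_{\rm int}=d\Gamma_{\rm SM}\sum_{j>3}|B_{\alpha j}|^2
\Bigl(1-\frac{s}{m_W^2}\Bigr)\,{\rm Re}\,\frac{m_j^2}{m_j^2-t-im_j\Gamma_j}.
\end{equation}
For $h\to\nu\bar\nu Z$ the same form holds with $m_Z$ in place of $m_W$.
In that case $N$ can be exchanged on either fermion line, and the two terms have equal
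integrals.

Let $I_V(m_j)$, with $V=W,Z$, be the average over the SM distribution of the factor
multiplying $|B_{\alpha j}|^2$ in Eq.~(\ref{dint}).
Summing over flavors gives
\begin{equation}
\Gamma_{\rm int}=\sum_{j>3}C_{jj}\bigl[\Gamma_{Wl\nu}\,I_W(m_j)
+2\,\Gamma_{Z\nu\nu}\,I_Z(m_j)\bigr].
\end{equation}
Here $\Gamma_{Wl\nu}\simeq0.024\,\Gamma_h^{\rm SM}$, with both charges included, and
$\Gamma_{Z\nu\nu}\simeq0.002\,\Gamma_h^{\rm SM}$ are the SM rates for one flavor.
In Appendix~\ref{app:int} we prove that $|I_W|<29$ and $|I_Z|<25$ for all $m_j$ and
$\Gamma_j$, including $m_j>m_h$.
Hence
\begin{equation}\label{intbound}
|\Gamma_{\rm int}|<0.8\;\Gamma_h^{\rm SM}\,\Tr\epsilon,
\end{equation}
which is less than 2\% of the maximum in Eq.~(\ref{max}).
For the mixing used in Ref.~\cite{Chen}, it amounts to at most about 0.5\% of
$\Gamma_h^{\rm SM}$.
This justifies the omission of interference from the integrated rates there.

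\section{Largest mixing effects in type-III seesaw}

The neutral members of the triplets have the mass matrix~(\ref{mass}) and no coupling to the
$Z$.
Equations~(\ref{master}), (\ref{max}), and~(\ref{Zbound}) therefore apply unchanged to the
neutral channels.
Equation~(\ref{main}) does not carry over, because the triplets couple to the $W$.

There are also the decays $h\to l^\pm E^\mp$ into the heavy charged leptons.
We neglect all light-lepton masses.
The charged mass term is then $-\bar E_R\bigl(\sqrt2\,m_D\,l_L+M_NE_L\bigr)+{\rm H.c.}$, and
the massless left-handed states are
\begin{equation}
\bigl(\nu,\,-M_N^{-1}m_D\,\nu\bigr),\qquad \bigl(l,\,-\sqrt2\,M_N^{-1}m_D\,l\bigr).
\end{equation}
With $\xi=(M_N^{-1}m_D)^\dagger M_N^{-1}m_D$, the doublet blocks of the projectors onto these
states are $1-\epsilon=(1+\xi)^{-1}$ and $1-\epsilon'=(1+2\xi)^{-1}$.
Thus $\epsilon'=2\epsilon(1+\epsilon)^{-1}$.

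Let $C'$ be the projector onto the doublets in the mass basis of the left-handed charged
leptons.
The Higgs coupling of a heavy state of mass $M_j$ is
$-(h/v)M_jC'_{ji}\bar E_{jR}\,l_{iL}+{\rm H.c.}$
The rate summed over both charges is $\Gamma_0\,\phi(M_j/m_h)\,|C'_{ji}|^2$.
The sum of $|C'_{ji}|^2$ over light $i$ and heavy $j$ is $\Tr(\epsilon'-\epsilon'^2)$.
If all the heavy masses are at least $M_0\ge m_h/\sqrt3$, no heavy pair can be produced, and
we find
\begin{equation}\label{III}
\Gamma(h\to\nu N)+\Gamma(h\to l^\pm E^\mp)\le\Gamma_0\,\phi(M_0/m_h)\,
\Tr\Bigl\{\epsilon(1-\epsilon)\bigl[1+2(1+\epsilon)^{-2}\bigr]\Bigr\}.
\end{equation}
The degenerate models of Sec.~\ref{sec:max} reach this value up to a relative correction of
order $\epsilon$, which comes from the splitting of the charged and neutral masses.

The constraints used in Ref.~\cite{Chen} are $M_0=100$~GeV and diagonal elements of $\epsilon$
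below $(3.6,\,2.9,\,7.3)\times10^{-4}$.
A diagonal $\epsilon$ at these values satisfies the flavor-violation limits and gives
$0.11\,\Gamma_h^{\rm SM}$, about twice the largest example found there.
However, LHC searches now exclude promptly decaying triplets up to masses far above
$m_h$~\cite{CMS}, so that a sizable effect remains possible only in type~I.

\section{Conclusions}

We have determined the largest effect that light-heavy neutrino mixing can have on Higgs decays
into neutral leptons.
In every type-I seesaw model, the tree-level width obeys Eq.~(\ref{main}), which involves only
the Higgs mass and four Fermi constants, and Eq.~(\ref{Zbound}), which involves the $Z$ width
into neutral leptons.
Both hold for arbitrary spectra and to all orders in the mixing, and both have optimal
coefficients.
For a given nonunitarity matrix the exact maximum is
$(4/27)\Gamma_0\Tr(\epsilon-\epsilon^2)$, and it is reached by models that reproduce the
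light-neutrino masses.
Interference with the SM four-body amplitudes is below 2\% of this maximum at leading order.
For type III the corresponding bound is Eq.~(\ref{III}).

With present data, the new two-body channels in type~I can add at most 15\% to the SM Higgs
width at 95\%~CL.
The uncertainty is dominated by the leptonic decay rates of the $\tau$, so better measurements
of its lifetime and branching fractions will tighten the limit directly.
A Higgs width into neutral leptons clearly above the bound in Eq.~(\ref{main}) would require
new physics beyond singlet neutrinos, whatever their number and masses.

\appendix

\section{Rates for producing two neutral leptons}\label{app:rates}

Consider two fermions with momenta $p_{1,2}$ and masses $m_{1,2}$.
Put $q=p_1+p_2$, $S=(m_1+m_2)^2/q^2$, and $D=(m_1-m_2)^2/q^2$.
Their phase space is $\sqrt{(1-S)(1-D)}/(8\pi)$.
For Majorana particles, the sum over final states is one half of the sum over ordered pairs
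$(i,j)$, which also accounts for identical particles.

The Higgs amplitude is
$-\bar u_i\bigl({\rm Re}\,Y_{ij}-i\gamma_5\,{\rm Im}\,Y_{ij}\bigr)v_j/v$.
Its two parts do not interfere after the spin sum, and
\begin{equation}
\sum|\bar uv|^2=2q^2(1-S),\qquad \sum|\bar u\gamma_5v|^2=2q^2(1-D).
\end{equation}
Multiplying by the phase space and by $1/(2m_h)$ gives Eq.~(\ref{width}).

The current $\sum_{i,j}X_{ij}\bar\chi_i\gamma^\mu P_L\chi_j$ has the matrix element
\begin{equation}
\bar u_i\gamma^\mu\bigl(X_{ij}P_L-X_{ji}P_R\bigr)v_j
=\bar u_i\gamma^\mu\bigl(X^-_{ij}-X^+_{ij}\gamma_5\bigr)v_j .
\end{equation}
The spin sum for the vector part is
$4\bigl[p_1^\mu p_2^\nu+p_1^\nu p_2^\mu-g^{\mu\nu}(p_1\cdot p_2+m_1m_2)\bigr]$.
Its contraction with $q_\mu q_\nu$ is $2q^4D(1-S)$, and its trace is $-2q^2(2+S-3D)$.
These fix its angular average to be
\begin{equation}
\tfrac43\Bigl[(q^\mu q^\nu-q^2g^{\mu\nu})(1-D)\bigl(1+\tfrac12S\bigr)
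+\tfrac32\,q^\mu q^\nu D(1-S)\Bigr].
\end{equation}
The axial part follows from $m_2\to-m_2$, which interchanges $S$ and $D$.
The vector-axial cross term is antisymmetric in $\mu\nu$ and averages to zero.
Including the phase space, the spectral tensor is proportional to
$(q^\mu q^\nu-q^2g^{\mu\nu})T+q^\mu q^\nu L$, with $T$ and $L$ as in Eq.~(\ref{TL}).
Their arguments are $(S,D)$ for the axial part and $(D,S)$ for the vector part.
Contraction with the $Z$ polarization removes $L$ and gives Eq.~(\ref{Nnu}).

For $l_\alpha(p)\to l_\beta(p')\chi\chi$, the symmetric part of the charged-lepton tensor is
proportional to $p_\mu p'_\nu+p_\nu p'_\mu-g_{\mu\nu}\,p\cdot p'$.
In units of $m_\alpha$, its contraction with $q^\mu q^\nu$ is
$\frac12[(1-\omega)^2-y(1+\omega)]$, and its contraction with $-q^2g^{\mu\nu}$ is
$y(1+\omega-y)$.
Multiplication by the remaining phase-space factor $\sqrt\lambda$ yields
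Eqs.~(\ref{spectrum}) and~(\ref{w}).

\section{Bound on the interference integrals}\label{app:int}

We set $m_h=1$ and write $a=m_V^2$, $x=m_j^2$, and $\gamma=m_j\Gamma_j$.
The Dalitz region is $a\le t\le1$ and $0\le s\le s_+(t)=(1-t)(t-a)/t$.
In this region,
\begin{equation}
s_+\le s_0\equiv(1-\sqrt a)^2<a,\qquad |ds_+/dt|\le(1-a)/a .
\end{equation}
The SM distribution is proportional to $F/(1-s/a)^2$, where
\begin{equation}
F=a\sum\bigl|\bar u\gamma^\mu P_Lv\,\varepsilon_\mu^*\bigr|^2=(1-t)(t-a)+s(2a-t).
\end{equation}
Substituting $s=y\,s_+$, we obtain
\begin{equation}
I_V=\frac{x}{\cal N}\,{\rm Re}\int_a^1\frac{\rho(t)\,dt}{x-t-i\gamma},\qquad
\rho(t)=s_+^2\int_0^1dy\,\frac{t(1-y)+2ay}{1-y\,s_+/a},
\end{equation}
with ${\cal N}=\int ds\,dt\,F/(1-s/a)^2$.

To bound $\cal N$ from below, we drop the denominator and apply Jensen's inequality to the
convex function $(t+2a)/(2t^2)$:
\begin{equation}
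{\cal N}\ge\int_a^1dt\,(1-t)^2(t-a)^2\,\frac{t+2a}{2t^2}\ge
{\cal N}_0\equiv\frac{(1-a)^5(1+5a)}{30(1+a)^2}.
\end{equation}
The function $\rho$ vanishes at both ends of $[a,1]$, and we extend it by zero outside.
The derivative of $s_+^2/(1-ys_+/a)$ with respect to $s_+$ lies between 0 and
$2s_0/(1-s_0/a)^2$.
Therefore
\begin{equation}
0\le\rho\le\rho_0\equiv\frac{s_0^2\,(a+1/2)}{1-s_0/a},\qquad
|\rho'|\le\Lambda\rho_0,\qquad
\Lambda=\frac1{1+2a}+\frac{2(1-a)}{s_0(a-s_0)}.
\end{equation}

For $a\le x\le1$, the real part of the $t$ integral equals
\begin{equation}
\int_0^{1-a}dz\,\bigl[\rho(x-z)-\rho(x+z)\bigr]\frac{z}{z^2+\gamma^2}.
\end{equation}
The bracket is at most $\rho_0\min(2\Lambda z,1)$ in magnitude, and so
\begin{equation}\label{Ibound}
|I_V|\le\frac{\rho_0}{{\cal N}_0}\int_0^{1-a}\frac{dz}{z}\,\min(2\Lambda z,1)
=\frac{\rho_0}{{\cal N}_0}\Bigl\{1+\ln\bigl[2\Lambda(1-a)\bigr]\Bigr\}.
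\end{equation}
For $x>1$ we have $x/|x-t|\le1/(1-t)$, and for $x<a$ we have $x/|x-t|\le1/(t-a)$.
Since $\rho\le\rho_0\min(\Lambda z,1)$ at a distance $z$ from either end,
Eq.~(\ref{Ibound}) holds in these cases too.

For the $W$, $a=0.412$ gives $\rho_0/{\cal N}_0<6.1$ and $2\Lambda(1-a)<39$, so $|I_W|<29$.
For the $Z$, $a=0.530$ gives $\rho_0/{\cal N}_0<5.6$ and $2\Lambda(1-a)<27$, so $|I_Z|<25$.

\begin{thebibliography}{99}

\bibitem{seesaw1}
P.~Minkowski, Phys.\ Lett.\ B {\bf 67}, 421 (1977);
R.N.~Mohapatra and G.~Senjanovi\'c, Phys.\ Rev.\ Lett.\ {\bf 44}, 912 (1980);
J.~Schechter and J.W.F.~Valle, Phys.\ Rev.\ D {\bf 22}, 2227 (1980).

\bibitem{seesaw3}
R.~Foot, H.~Lew, X.G.~He, and G.C.~Joshi, Z.\ Phys.\ C {\bf 44}, 441 (1989).

\bibitem{Kersten}
J.~Kersten and A.Yu.~Smirnov, Phys.\ Rev.\ D {\bf 76}, 073005 (2007) [arXiv:0705.3221].

\bibitem{Moffat}
K.~Moffat, S.~Pascoli, and C.~Weiland, arXiv:1712.07611.

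\bibitem{Pilaftsis}
A.~Pilaftsis, Z.\ Phys.\ C {\bf 55}, 275 (1992) [hep-ph/9901206].

\bibitem{deGouvea}
A.~de Gouv\^ea, arXiv:0706.1732.

\bibitem{Chen}
J.H.~Chen, X.G.~He, J.~Tandean, and L.H.~Tsai, Phys.\ Rev.\ D {\bf 81}, 113004 (2010)
[arXiv:1001.5215].

\bibitem{Cely}
C.~Garcia Cely, A.~Ibarra, E.~Molinaro, and S.T.~Petcov, Phys.\ Lett.\ B {\bf 718}, 957 (2013)
[arXiv:1208.3654].

\bibitem{Dev}
P.S.B.~Dev, R.~Franceschini, and R.N.~Mohapatra, Phys.\ Rev.\ D {\bf 86}, 093010 (2012)
[arXiv:1207.2756].

\bibitem{Antusch}
S.~Antusch and O.~Fischer, JHEP {\bf 05}, 053 (2015) [arXiv:1502.05915].

\bibitem{Das}
A.~Das, P.S.B.~Dev, and C.S.~Kim, Phys.\ Rev.\ D {\bf 95}, 115013 (2017) [arXiv:1704.00880].

\bibitem{Blennow}
M.~Blennow, E.~Fern\'andez-Mart\'{\i}nez, J.~Hern\'andez-Garc\'{\i}a, J.~L\'opez-Pav\'on,
X.~Marcano, and D.~Naredo-Tuero, JHEP {\bf 08}, 030 (2023) [arXiv:2306.01040].

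\bibitem{Marciano}
W.J.~Marciano, Phys.\ Rev.\ D {\bf 60}, 093006 (1999) [hep-ph/9903451].

\bibitem{Crivellin}
A.~Crivellin, M.~Hoferichter, and C.A.~Manzari, Phys.\ Rev.\ Lett.\ {\bf 127}, 071801 (2021)
[arXiv:2102.02825].

\bibitem{Jarlskog}
C.~Jarlskog, Phys.\ Lett.\ B {\bf 241}, 579 (1990).

\bibitem{YR4}
D.~de Florian {\it et al.} (LHC Higgs Cross Section Working Group), arXiv:1610.07922.

\bibitem{Shrock}
R.E.~Shrock, Phys.\ Rev.\ D {\bf 24}, 1275 (1981).

\bibitem{Abada}
A.~Abada, A.M.~Teixeira, A.~Vicente, and C.~Weiland, JHEP {\bf 02}, 091 (2014)
[arXiv:1311.2830].

\bibitem{Donini}
A.~Donini, P.~Hern\'andez, J.~L\'opez-Pav\'on, M.~Maltoni, and T.~Schwetz,
JHEP {\bf 07}, 161 (2012) [arXiv:1205.5230].

\bibitem{CasasIbarra}
J.A.~Casas and A.~Ibarra, Nucl.\ Phys.\ B {\bf 618}, 171 (2001) [hep-ph/0103065].

\bibitem{Gfitter}
Y.~Fischer, J.~Haller, A.~Hoecker, R.~Kogler, F.~Labe, K.~M\"onig, D.~Schwarz, and J.~Stelzer,
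arXiv:2607.09861.

\bibitem{LEP}
S.~Schael {\it et al.} (ALEPH, DELPHI, L3, OPAL, and SLD Collaborations),
Phys.\ Rept.\ {\bf 427}, 257 (2006) [hep-ex/0509008].

\bibitem{HFLAV}
S.~Banerjee {\it et al.} (Heavy Flavor Averaging Group), arXiv:2411.18639.

\bibitem{FC}
G.J.~Feldman and R.D.~Cousins, Phys.\ Rev.\ D {\bf 57}, 3873 (1998) [physics/9711021].

\bibitem{loops}
E.~Fern\'andez-Mart\'{\i}nez, J.~Hern\'andez-Garc\'{\i}a, J.~L\'opez-Pav\'on, and M.~Lucente,
JHEP {\bf 10}, 130 (2015) [arXiv:1508.03051].

\bibitem{Janot}
P.~Janot and S.~Jadach, Phys.\ Lett.\ B {\bf 803}, 135319 (2020) [arXiv:1912.02067].

\bibitem{CMS}
CMS Collaboration, Phys.\ Rev.\ D {\bf 105}, 112007 (2022) [arXiv:2202.08676].

\end{thebibliography}

\end{document}
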